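\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb R}
\def\bC{\mathbb C}
\def\cP{\mathcal P}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Cauchy problems on singular hypersurfaces]
{A Cauchy--Kowalevsky theorem for singular hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the notion of a noncharacteristic hypersurface to singular points,
and prove that every formal solution of a noncharacteristic mixed Cauchy
problem converges. The equation may be fully nonlinear, and the hypersurface
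need only be equisingular with its tangent cone. The condition holds for every
strongly elliptic equation at a nondegenerate minimum, and for Fischer's pairs
$(P,P^*)$ with a large class of singularities. For transversal curves in the
plane, and for real symbols on the isotropic cone, it is also necessary for
stability. As an application, we extend the theorem of Khavinson and Shapiro
on ellipsoids to all strongly elliptic operators with constant principal part.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma_j=\{\psi_j=0\}$ be finitely many distinct irreducible germs of
hypersurfaces at $0\in\bC^n$, with multiplicities $\mu_j$. The \emph{mixed
Cauchy problem} asks for a holomorphic solution $u$ of a given equation which
agrees to order $\mu_j$ with a given holomorphic function $g$ on each
$\Gamma_j$. In terms of the \emph{divisor} $\psi=\prod\psi_j^{\mu_j}$, it reads
\begin{equation}\label{problem}
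F\bigl(z,(D^\alpha u)_{|\alpha|\le k}\bigr)=0,\qquad \psi\mid u-g .
\end{equation}
Here $k\ge1$, and $F(z,p)$ is holomorphic near $(0,p^0)$, where
$p^0_\alpha=D^\alpha u(0)$. Two homogeneous polynomials are attached to a
formal power series solution. One is the \emph{leading form} $P$ of $\psi$,
that is, its lowest nonzero homogeneous part. The other is the \emph{symbol}
\[
Q(\xi)=\sum_{|\alpha|=k}\frac{\partial F}{\partial p_\alpha}(0,p^0)\,\xi^\alpha .
\]
For a linear equation $Lu=f$, this is the principal symbol of $L$ at $0$.

Let $\cP_m$ be the space of homogeneous polynomials of degree $m$. We call $m$
a \emph{resonance} of $(P,Q)$ if $Q(D)(Pq)=0$ for some nonzero $q\in\cP_m$.
When $\deg P=k$ and there are no resonances, \eqref{problem} can be solved
formally, one degree at a time. The difficulty is convergence. For
$\psi=z_1^k$ it is settled by the Cauchy--Kowalevsky theorem, which imposes one
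open condition on $Q$ and nothing else on $F$. Our aim is a theorem of the same
kind for singular divisors.

Results of this kind are known for the Goursat problem, where $\psi=z^\gamma$
and $Q$ is close to $\xi^\gamma$; see \cite[Theorem 9.4.2]{H} and, for
nonlinear equations, \cite{W}. For monomial divisors in two variables, Miyake
and Yoshino \cite{MY} replaced closeness by a condition on a Toeplitz symbol.
Without some such condition small divisors appear \cite{Le,ER2}. For general
singular cones, the known theorems concern linear operators with constant
principal part. Building on work of Fischer \cite{F} and Shapiro \cite{S},
Ebenfelt and Shapiro \cite{ES} treated the one divisor
$Q^*(z)=\overline{Q(\bar z)}$ for each $Q$, with lower order terms up to an
order depending on $Q$. Ebenfelt and Render \cite{ER} posed the problem of
finding large classes of admissible divisors. They solved it for $\Delta^r$
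plus terms of order at most $r$, with homogeneous divisors of degree $2r$ that
are positive on $\bR^n\setminus\{0\}$.

Two theorems on linear operators with a singular point are also related. The
convergence criterion of Kashiwara, Kawai and Sj\"ostrand \cite{KKS}, applied
to $q\mapsto L(\psi q)$, would require $P(z)Q(\bar z)\neq0$ for $z\ne0$, which
never holds when $n\ge2$. Baouendi and Sj\"ostrand \cite{BSj} treat a class of
operators that are elliptic in a punctured real neighborhood of $0$. Their work
overlaps with the linear case of Theorem \ref{morse} below.

The condition we introduce is geometric. Roughly, there must be a circled
convex body which is touched by characteristic hyperplanes only along the cone
$P=0$, and there by no more of them than the multiplicity of the cone. Under
this condition we allow variable principal parts, arbitrary lower order terms,
nonlinear equations, and divisors that are not cones. Our results do not
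contain those of \cite{ES} for cones with arbitrary singularities, or those of
\cite{ER} for general positive divisors of degree $2r\ge4$.

The proof makes no use of Fischer norm estimates. It is modelled on the
continuation of solutions across noncharacteristic boundaries, due to Zerner
\cite{Z} and Bony and Schapira \cite{BS}, and uses weighted norms of Nagumo's
type \cite{N}. At points of the cone we split the characteristic roots into
two groups, only one of which needs data. This idea is familiar from
Wiener--Hopf factorization \cite{MY} and the microlocal Cauchy problem
\cite{KS}.

Section \ref{results} contains the statements. In Section \ref{examples} we
verify the condition for several classes of pairs and discuss its necessity.
Section \ref{basic} gives estimates for local models, and Section \ref{global}
assembles them. Convergence is proved in Section \ref{nonlinear}, and Section
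\ref{dirichlet} treats ellipsoids.

\section{Main results}\label{results}

We write $\xi\cdot z=\sum\xi_jz_j$, and $|z|$ for the Euclidean norm. Let $B$
be the open unit ball of a complex norm $\|\cdot\|$ on $\bC^n$. The supporting
covectors at $x\in\partial B$ form the nonempty compact convex set
\[
N(x)=\{\xi:\ \xi\cdot x=1,\ |\xi\cdot z|\le1\text{ for }z\in B\},
\]
and by convexity
\begin{equation}\label{tangent}
\|x+v\|=1+\max_{\xi\in N(x)}\re\xi\cdot v+o(|v|).
\end{equation}
The following definition is by induction on $n$.

\begin{definition}\label{nonchar}
A pair $(P,Q)$ of nonconstant homogeneous polynomials on $\bC^n$ is
\emph{noncharacteristic} if there is a norm for which every $x\in\partial B$
is of one of the following types.
\begin{enumerate}
\item[(a)] $N(x)=\{\xi\}$ and $Q(\xi)\ne0$.
\item[(b)] Near $x$ we have $P=t^r$, where $t$ is holomorphic, $t(x)=0$ and
$\nu=dt(x)\neq0$. Moreover $N(x)=\{\xi+s\nu:s\in S\}$ for some $\xi\in N(x)$
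and $S\subset\bC$. The polynomial $s\mapsto Q(\xi+s\nu)$ is nonzero and has at
most $r$ zeros in $S$, counted with multiplicity.
\item[(c)] $N(x)=\{\xi\}$, and the hyperplane $\Pi=\{\xi\cdot z=1\}$ has local
holomorphic coordinates $t\in\bC^{n-1}$, centered at $x$, in which $P|_\Pi$ is
a unit times a homogeneous polynomial $P_x(t)$. Let $\nu_i$ be the covector
that extends $dt_i(x)$ and annihilates $x$, and let $Q_x(\tau)$ be the leading
form of $Q(\xi+\sum\tau_i\nu_i)$. The pair $(P_x,Q_x)$ on $\bC^{n-1}$ is
noncharacteristic and has no resonances.
\end{enumerate}
\end{definition}

The notion is invariant under linear changes of variables. For $n=1$ every
point is of type (a). Type (c) is needed only when the cone has singularities
away from the origin.

\begin{example}\label{CK}
Let $P=z_1^k$ and $Q(e_1)\neq0$, and take $\|z\|=|z|+a|z_1|$. Then $N(x)$
consists of covectors $\bar x/|x|+se_1$. If $x_1\neq0$ there is one value of
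$s$, and $|s|=a$. If $x_1=0$, then $s$ ranges over $|s|\le a$. For large $a$
these points are of types (a) and (b), respectively. Thus Definition
\ref{nonchar} extends the classical notion.
\end{example}

Put $\psi_\varepsilon(z)=\varepsilon^{-\deg P}\psi(\varepsilon z)$, so that
$\psi_0=P$. We call $\psi$ \emph{equisingular} if, at each point
$(z,\varepsilon)=(x,0)$ with $x\ne0$, the germ
$\partial\psi_\varepsilon/\partial\varepsilon$ lies in the ideal generated by
$\psi_\varepsilon$ and the $\partial\psi_\varepsilon/\partial z_i$.

Homogeneous divisors are equisingular. So is $\prod\psi_j^{\mu_j}$, whatever
the higher order terms of the $\psi_j$, provided that at each $x\neq0$ the
leading forms of the $\psi_j$ which vanish at $x$ have independent
differentials. Indeed, one can then find a local vector field
$\partial_\varepsilon+a\cdot\partial_z$ annihilating the corresponding
$\psi_{j,\varepsilon}$. This covers all ordinary singular points.

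\begin{theorem}\label{main}
Let $(P,Q_0)$ be noncharacteristic, with $\deg Q_0=k$. There are a
neighborhood $\cU$ of $Q_0$ in $\cP_k$ and an integer $m_0$ with the following
properties.
\begin{enumerate}
\item[(i)] For $Q\in\cU$, all resonances of $(P,Q)$ are less than $m_0$.
\item[(ii)] Let $\psi$ be equisingular with leading form $P$, and let $F$ and
$g$ be arbitrary holomorphic germs. Every formal power series solution of
\eqref{problem} whose symbol belongs to $\cU$ is convergent.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{posed}
In Theorem \ref{main}, suppose also that $\deg P=k$, and let $Q\in\cU$.
\begin{enumerate}
\item[(i)] Suppose that $(P,Q)$ has no resonances. Let $c\in\bC$ be such that
$g+c\psi$ satisfies the equation at $z=0$, with symbol $Q$. Then
\eqref{problem} has exactly one holomorphic solution $u=g+\psi q$ with
$q(0)=c$.
\item[(ii)] Let $L$ be a linear holomorphic operator of order $k$ with
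principal symbol $Q$ at $0$. On the space $\cO_0$ of holomorphic germs, the
kernel and cokernel of $q\mapsto L(\psi q)$ have the same finite dimension.
The map is bijective if and only if $(P,Q)$ has no resonances.
\end{enumerate}
\end{corollary}

\begin{proof}
For $m\ge1$, the terms of degree $m$ in the equation express $Q(D)(Pq_m)$
through $q_0,\dots,q_{m-1}$. So there is a unique formal solution in (i). By
Theorem \ref{main}, $\psi q$ converges, and hence so does $q$. For the same
reason, the map in (ii) is bijective on the germs vanishing to order at least
$m_0$. On the finite dimensional quotient it is block triangular, with diagonal
blocks $q_m\mapsto Q(D)(Pq_m)$. This proves (ii).
\end{proof}

We say that the problem is \emph{well posed} when the conclusion of (i) holds.
If $(P,Q_0)$ has no resonances, then by Theorem \ref{main}(i) and continuity
neither has $(P,Q)$ for $Q$ near $Q_0$.

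We next describe three classes of noncharacteristic pairs. Call every
homogeneous polynomial in one variable \emph{conically stratified}. For
$n\ge2$, call $P$ conically stratified if the projective divisor $P=0$ is
given near each of its points, in suitable holomorphic coordinates centered
there, by a conically stratified homogeneous polynomial in $n-1$ variables.
Products of linear forms have this property, by induction. Hence so do all
smooth or normal crossing projective divisors, with any multiplicities, and
therefore all projective hypersurfaces with only ordinary double points.

\begin{theorem}\label{fischer}
If $P$ is nonconstant and conically stratified, then $(P,P^*)$ is
noncharacteristic and has no resonances. Thus \eqref{problem} is well posed for
every equisingular divisor with leading form $P$ and every symbol near $P^*$.

If $P=P_0^r$, where $P_0$ has no critical points outside the origin, the
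problem remains well posed for the leading forms $P_1^r$ with $P_1$ near $P_0$.
\end{theorem}

In particular, every symbol with simple complex characteristics admits an open
set of divisors.

Call $(P,Q)$ \emph{stable} if the resonances of $(P,Q')$ are bounded uniformly
for $Q'$ near $Q$. This is plainly necessary for the problem to be well posed
for all symbols near $Q$. Noncharacteristic pairs are stable by Theorem
\ref{main}. We do not know whether the converse holds in general, but the next
two theorems establish it in two basic cases. Put
$\Sigma(z)=z_1^2+\dots+z_n^2$.

\begin{theorem}\label{morse}
Let $n\ge2$ and $Q\in\cP_{2r}$. If $\re Q>0$ on $\bR^n\setminus\{0\}$, then
$(\Sigma^r,Q)$ is noncharacteristic and has no resonances. If $Q$ is real and
has a zero in $\bR^n\setminus\{0\}$, then $(\Sigma^r,Q)$ is not stable.
\end{theorem}

\begin{theorem}\label{plane}
Let $n=2$ and $k\ge2$. Let $P\in\cP_k$ have distinct zero lines
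$\bC x_1,\dots,\bC x_k$, and let $Q\in\cP_k$ have zero lines
$\bC\xi_1,\dots,\bC\xi_k$, repeated according to multiplicity. The following
are equivalent:
\begin{enumerate}
\item[(i)] $(P,Q)$ is noncharacteristic;
\item[(ii)] $(P,Q)$ is stable;
\item[(iii)] exactly one permutation $\pi$ maximizes
$\prod_i|\xi_{\pi(i)}\cdot x_i|$.
\end{enumerate}
\end{theorem}

The estimates behind Theorem \ref{main} also have a global consequence. It is
due to Khavinson and Shapiro \cite{KhS} for $\Delta$; see \cite{R} for
$\Delta^r$.

\begin{theorem}\label{ellipsoid}
Let $L=Q(D)+\sum_{|\alpha|<2r}a_\alpha D^\alpha$, where $Q\in\cP_{2r}$ and
$\re Q>0$ on $\bR^n\setminus\{0\}$, $n\ge2$. Let the $a_\alpha$, $f$ and $g$ be
entire. Suppose that $u$ is smooth on a closed solid ellipsoid in $\bR^n$, that
$Lu=f$ there, and that $D^\alpha(u-g)=0$ on the boundary for $|\alpha|<r$. Then
$u$ extends to an entire function on $\bC^n$.
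\end{theorem}

\section{Examples and applications}\label{examples}

In this section we deduce Theorems \ref{fischer}--\ref{plane} from Theorem
\ref{main}.

\begin{proof}[Proof of Theorem \ref{fischer}]
In the Fischer inner product, the monomials are orthogonal and
$\langle z^\alpha,z^\alpha\rangle=\alpha!$. The operator $P^*(D)$ is adjoint
to multiplication by $P$, so
$\langle P^*(D)(Pq),q\rangle=\langle Pq,Pq\rangle$ and there are no resonances
\cite{F}.

We use the Euclidean norm, for which $N(x)=\{\bar x\}$, and induction on $n$.
If $P(x)\ne0$, then $x$ is of type (a). If $P(x)=0$, we may assume $x=e_n$,
since unitary changes of variables preserve the form of the pair $(P,P^*)$.
Take coordinates $t$ on $\{z_n=1\}$ in which the divisor is given by a
conically stratified polynomial $P_x$. After a linear change of $t$ we have
$dt_i=dz_i$ at $x$. Up to a constant, $P_x$ is then the leading form of
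$P(z',1)$, while $Q_x$ is the leading form of $P^*(\tau,1)$. Thus $Q_x$ is a
multiple of $P_x^*$, and $x$ is of type (c).

In the case $P=P_0^r$, the points of the cone are also of type (b), with
$t=P_0$ and $S=\{0\}$, because $P_0^*(\bar x+s\nu)=|\nu|^2s+O(s^2)$. The last
assertion then follows from Remark \ref{moveP} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{morse}]
We use the norm of Hahn and Pflug \cite{HP}, normalized by
\[
\|z\|^2=|z|^2+|\Sigma(z)|=2\max_{\beta\in\bR}|\re(e^{i\beta}z)|^2 .
\]
By \eqref{tangent}, $N(x)$ consists of the covectors $\bar x+sx$, where
$s=|\Sigma(x)|/\Sigma(x)$ if $\Sigma(x)\neq0$, and $|s|\le1$ if $\Sigma(x)=0$.
For $s=e^{2i\beta}$ we have
\begin{equation}\label{real}
\bar x+sx=2e^{i\beta}\re(e^{i\beta}x),\qquad
s^{-r}Q(\bar x+sx)=4^rQ\bigl(\re(e^{i\beta}x)\bigr).
\end{equation}
Suppose that $\re Q>0$. By \eqref{real}, points off the cone are of type (a).
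On the cone, \eqref{real} and the argument principle show that $Q(\bar x+sx)$
has exactly $r$ zeros in $|s|\le1$. These points are of type (b), with
$t=\Sigma$.

The Fischer adjoint of $q\mapsto Q(D)(\Sigma^rq)$ on $\cP_m$ is
$q\mapsto\Delta^r(Q^*q)$. By the decomposition into spherical harmonics, a
polynomial in $\cP_{m+2r}$ is annihilated by $\Delta^r$ exactly when it is
orthogonal to $\cP_m$ on the real unit sphere. So $m$ is a resonance exactly
when the compression $T_m$ of multiplication by $Q^*$ to
$\cP_m\subset L^2(\mathbb S^{n-1})$ is singular. If $\re Q>0$, then
$\re\int Q^*|q|^2>0$ for $q\ne0$, and there are no resonances. This is the
argument of Brelot and Choquet, as used in \cite{R}.

Now let $Q$ be real with a real zero, and let $\delta>0$. Even polynomials are
dense among the even functions in $L^2(\mathbb S^{n-1})$, so one of them
satisfies $\int|Qq|^2<\delta^2\int|q|^2$. On the sphere it belongs to $\cP_m$
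for all large even $m$. The self-adjoint operator $T_m$ therefore has an
eigenvalue $\lambda$ with $|\lambda|<\delta$, and $m$ is a resonance of
$(\Sigma^r,Q-\lambda\Sigma^r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Theorem \ref{main} shows that (i) implies (ii).

Assume (ii). Let $O$ be a small ball about $(\xi_1,\dots,\xi_k)$ in $\bC^{2k}$,
and let $O'$ be the connected set of $\zeta\in O$ with no two $\zeta_j$
proportional. For $\zeta\in O'$ and $m\ge k$, the powers $(\zeta_j\cdot z)^m$
are independent solutions of $Q'(D)u=0$, where $Q'$ is near $Q$ and vanishes at
the $\zeta_j$. A combination of them is divisible by $P$ if it vanishes at all
the $x_i$. Hence, for large $m$, the function
\[
\delta_m=\det\bigl((\zeta_j\cdot x_i)^m\bigr)
=\sum_\pi\operatorname{sgn}(\pi)\,w_\pi^m,
\qquad w_\pi=\prod_i\zeta_{\pi(i)}\cdot x_i,
\]
has no zeros in $O'$.

The quotient of two different $w_\pi$ is nonconstant, so
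$\Psi=\max_\pi\log|w_\pi|$ is attained by just one $\pi$ on a dense open set.
The pluriharmonic functions $m^{-1}\log|\delta_m|$ are uniformly bounded above
and converge to $\Psi$ on this set. By Harnack's theorem $\Psi$ is
pluriharmonic in $O'$. It agrees with one $\log|w_\pi|$ on an open set, hence
everywhere. Thus $|w_{\pi'}|\le|w_\pi|$ in $O$ for all $\pi'$. No linear factor
of $w_\pi$ divides every $w_{\pi'}$, so $w_\pi$ has no zeros in $O$. The
maximum principle now gives $|w_{\pi'}|<|w_\pi|$ in $O$ for $\pi'\neq\pi$,
which proves (iii).

Assume (iii), with the identity as the maximizing permutation. Put
$b_{ij}=(1+\delta)|\xi_i\cdot x_j|/|\xi_i\cdot x_i|$ for $i\neq j$. For small
$\delta>0$ the product of the $b_{ij}$ around any cycle is less than $1$. Let
$c_i\geq1$ be the largest product along a path starting at $i$, the empty path
included. Then $c_i\ge b_{ij}c_j$. Replacing $x_j$ by $c_jx_j$ and rescaling
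the $\xi_i$, we obtain
\[
\xi_i\cdot x_i=1>|\xi_i\cdot x_j|\qquad(i\ne j).
\]
Let $\overline B$ be the absolutely convex hull of the $x_j$. Then $\xi_i$
attains its norm only at unimodular multiples of $x_i$. In particular $Q$ has
simple zeros, and $\xi_i$ is the only one in $N(x_i)$. The set $N(x_i)$ lies on
the line $\xi\cdot x_i=1$, which is parallel to $dP(x_i)$. So $x_i$ and its
unimodular multiples are of type (b).

Any other boundary point has the form $x=\sum a_jx_j$ with $\sum|a_j|=1$ and at
least two $a_j\ne0$. For these $j$, each $\xi\in N(x)$ satisfies
$\xi\cdot x_j=|a_j|/a_j$. Hence $\xi$ is unique and $x$ is of type (a).
\end{proof}

\begin{example}
Let $\psi_1$ be real analytic with a nondegenerate minimum $\psi_1(0)=0$. After
a real linear change of variables its leading form is $\Sigma$. By Theorem
\ref{morse}, the problem with divisor $\psi_1^r$ is well posed for every real
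analytic elliptic equation of order $2r$. For instance, if $f$ is analytic and
positive, then $\det D^2u=f(x,u,Du)$ has exactly one convex analytic solution
near $0$ that is divisible by $\psi_1$.
\end{example}

\begin{example}
Consider a nonlinear wave equation with symbol
$\xi_1^2-\xi_2^2-\dots-\xi_n^2$, and let
$\psi=x_1^2-\sum_{j\ge2}c_jx_j^2+O(|x|^3)$ with all $c_j>0$. Replacing $x_j$ by
$ix_j$ for $j\ge2$ brings us back to Theorem \ref{morse}. So the problem is well
posed whether the conoid $\psi=0$ is timelike, spacelike, characteristic or of
mixed type.
\end{example}

\section{Basic estimates in weighted spaces}\label{basic}

A \emph{weight} on $\bC^l$ is a compactly supported Lipschitz function
$\omega\ge0$ with $\omega(0)>0$ such that, for some $c>0$,
\begin{equation}\label{weight}
\omega(\tau t)\ge c\,(\omega(t)+1-\tau)
\qquad\text{if }\omega(t)>0\text{ and }0\le\tau\le1 .
\end{equation}
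Points of type (c) will be handled by the following estimate.

\begin{proposition}\label{noloss}
Let $(P,Q)$ be a noncharacteristic pair on $\bC^n$ without resonances, with
$\deg Q=k$. There are a weight $\omega$ on $\bC^n$ and a constant $C$ such that
\[
\sup\omega^{1/2}|u|\le C\sup\omega^{k+1/2}|Q(D)u|
\]
for all polynomials $u$ divisible by $P$.
\end{proposition}

The proof, by induction on $n$, is completed in Section \ref{global}. Until
then we assume the proposition in dimension $n-1$. Nothing is assumed when
$n=1$.

Fix a noncharacteristic pair $(P,Q)$, which may have resonances, and a point
$x\in\partial B$. We attach to $x$ a model in variables $Z=(t,w,y)\in\bC^n$,
with $w\in\bC$. It consists of a divisor $P_x(t)$, an operator $E$, a function
$h(t)\ge0$ and a weight $\omega(t)$.
\begin{enumerate}
\item[(a)] There is no variable $t$. Put $P_x=1$, $E=Q(\xi)\partial_w^k$, $h=0$
and $\omega=1$.
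\item[(b)] Here $t\in\bC$. Put $P_x=t^r$, $E=Q(\xi\partial_w+\nu\partial_t)$,
\[
h(t)=\max_{s\in S}\re(st),\qquad \omega(t)=(1-h(t)-\delta|t|)_+ .
\]
The number $\delta>0$ is less than the distance from $S$ to each zero of
$Q(\xi+s\nu)$ outside $S$.
\item[(c)] There is no variable $y$. Take $P_x$ from Definition \ref{nonchar},
and put $E=Q_x(\partial_t)\partial_w^{k-j}$, where $j=\deg Q_x$, and $h=0$. Let
$\omega$ be the weight given by Proposition \ref{noloss} for $(P_x,Q_x)$.
\end{enumerate}
For a small $\kappa\in(0,1/4]$, fixed in the proof below, put
\[
R=\kappa-\re w-2\kappa|(w,y)|,\qquad
d(Z)=\begin{cases}R\,\omega(t/R),&R>0,\\ 0,&R\le0.\end{cases}
\]
The function $d$ is Lipschitz and $d(0)>0$. The sets
\[
V=\{d>0,\ |(w,y)|\le1\},\qquad V'=\{d>0,\ 1\le|(w,y)|\le2\}
\]
are bounded. Since $h(t)<R$ where $d>0$, we have
\begin{equation}\label{depth}
\re w+h(t)\le\kappa\ \text{ on }V,\qquad \re w+h(t)\le-\kappa\ \text{ on }V'.
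\end{equation}
Let $\Omega$ be a closed ball about $0$, of radius at least $2$, whose interior
contains the closure of $V\cup V'$. Put
$K=\{Z\in\Omega:\re w+h(t)\le-\kappa/2\}$ and
\begin{gather*}
[v]=\sup_K|v|,\qquad \|v\|_a=\sup_Vd^a|v|,\\
\|v\|_*=\sum_{|\alpha|\le k}\|D^\alpha v\|_0
+\sum_{|\alpha|=k+1}\|D^\alpha v\|_{1/2}.
\end{gather*}
In the applications $K$ lies inside $B$, whereas $V$ contains a full
neighborhood of the boundary point.

\begin{proposition}\label{model}
There are constants $\theta,C>0$, depending only on the model, with the
following property. Let $A$ be a finite dimensional commutative normed algebra
whose unit has norm $1$. Let $E'$ be an operator of order at most $k$ whose
coefficients are $A$-valued, holomorphic near $\Omega$, and differ from those
of $E$ by less than $\theta$ on $\Omega$. If $v$ is $A$-valued, holomorphic
near $\Omega$ and divisible by $P_x(t)$, then
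\begin{align}
\|v\|_{1/2}&\le C\bigl(\|E'v\|_{k+1/2}+[v]\bigr),\label{estA}\\
\|v\|_*&\le C\bigl(\|\partial_wE'v\|_{1/2}+[v]\bigr).\label{estB}
\end{align}
For types {\rm(a)} and {\rm(b)} it suffices that $v$ be holomorphic near
$\overline V\cup K$.
\end{proposition}

\begin{proof}
Assume first that $A=\bC$ and $E'=E$. Write $X\lesssim Y$ for
$X\le C(Y+[v])$. By \eqref{depth}, $K$ is a neighborhood of $\overline{V'}$, so
each derivative of $v$ is bounded on $V'$ by $C[v]$. Below, $a>0$, and $f$ is
obtained from $v$ by applying a fixed constant coefficient operator.

\emph{Step 1: differentiation and integration.}
For small $c$, a disc of radius $c\,d(Z)$ about $Z\in V$ lies in $V\cup V'$,
and $d\ge d(Z)/2$ on it. Cauchy's inequality gives
\begin{equation}\label{cauchy}
\|\partial f/\partial Z_i\|_{a+1}\lesssim\|f\|_a .
\end{equation}
If $w$ is replaced by $w-s$, $s\ge0$, then $R$ increases by at least $s/2$.
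Hence \eqref{weight} gives
\begin{equation}\label{growth}
d(t,w-s,y)\ge c\,(d(Z)+s)\qquad\text{if }d(Z)>0 .
\end{equation}
Integrate $\partial_wf$ along this ray from $Z\in V$ until it reaches $V'$.
Since $\int_0^\infty(d+s)^{-a-1}ds=d^{-a}/a$ and $s^{-1/2}$ is integrable at
$0$, we get
\begin{equation}\label{integrate}
\|f\|_a\lesssim\|\partial_wf\|_{a+1},\qquad
\|f\|_0\lesssim\|\partial_wf\|_{1/2}.
\end{equation}

\emph{Step 2: inversion of $E$.} We claim that
\begin{equation}\label{key}
\|f\|_{1/2}\lesssim\|Ef\|_{k+1/2}\qquad\text{if }P_x\mid f .
\end{equation}
For type (a), apply \eqref{integrate} $k$ times.

For type (c), fix $w$ and apply Proposition \ref{noloss} to the Taylor
polynomials of $t\mapsto f(Rt,w)$. These are divisible by the homogeneous
polynomial $P_x$. In the limit we obtain
$\|f\|_{1/2}\le C\|Q_x(\partial_t)f\|_{j+1/2}$. Now apply \eqref{integrate}
$k-j$ times.

For type (b) we have $d=(R-h(t)-\delta|t|)_+$. The operator $E$ is a nonzero
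constant times a product of $k$ commuting factors. Each is either $\partial_w$
or $X_s=\partial_t-s\partial_w$, where $Q(\xi+s\nu)=0$. The integral curves of
$X_s$ are the lines $\tau\mapsto(t+\tau,w-s\tau,y)$.

If $s\in S$, take $\tau=-\lambda t$ with $0\le\lambda\le1$. Along this segment
$d$ increases by at least
\[
\lambda\bigl(h(t)-\re(st)+\delta|t|-2\kappa|s||t|\bigr)\ge\delta|\tau|/2,
\]
provided $\kappa$ is small. Integrating until the segment reaches $t=0$ or
$V'$, we obtain
\begin{equation}\label{field}
\|f\|_a\lesssim\|X_sf\|_{a+1}
\end{equation}
whenever $f$ vanishes on $t=0$.

If $s\notin S$, then by convexity of $S$ there is $\tau_0$ with $|\tau_0|=1$
and $\re(s\tau_0)>h(\tau_0)+\delta$. Take $\tau=\lambda\tau_0$ with
$\lambda\ge0$. Then $d$ increases by at least
\[
\lambda\bigl(\re(s\tau_0)-h(\tau_0)-\delta-2\kappa|s|\bigr)\ge c\lambda,
\]
provided $\kappa$ is small. The ray reaches $V'$, so in this case
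\eqref{field} holds without any vanishing condition.

We now apply the factors of $E$ one at a time, beginning with those for which
$s\in S$. There are at most $r$ of these. Since $t^r\mid f$, each of them acts
on a function vanishing on $t=0$. Thus \eqref{field} and \eqref{integrate}
prove \eqref{key}.

\emph{Step 3: conclusion.}
Estimate \eqref{estA} is \eqref{key} with $f=v$. Taking $f=\partial_w^{k+1}v$
instead and using \eqref{cauchy}, we find
\[
\|\partial_w^{k+1}v\|_{1/2}\lesssim\|\partial_w^{k+1}Ev\|_{k+1/2}
\lesssim\|\partial_wEv\|_{1/2}.
\]
For $|\alpha|\le k+1$, \eqref{integrate} and \eqref{cauchy} give
\[
\|D^\alpha v\|_{1/2}\lesssim\|D^\alpha\partial_w^{k+1}v\|_{k+3/2}
\lesssim\|\partial_w^{k+1}v\|_{1/2}.
\]
Together with the second part of \eqref{integrate}, this proves \eqref{estB}.

Composing $v$ with linear functionals of norm $1$ extends these estimates to
$A$-valued functions, with constants independent of $A$. Finally, by
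\eqref{cauchy} and Cauchy's inequality for the coefficients,
\begin{align*}
\|(E'-E)v\|_{k+1/2}&\le C\theta(\|v\|_{1/2}+[v]),\\
\|\partial_w(E'-E)v\|_{1/2}&\le C\theta\|v\|_* .
\end{align*}
For small $\theta$ these terms can be absorbed.
\end{proof}

\section{Operators acting on polynomials}\label{global}

We now transplant the models to $\partial B$.

\begin{lemma}\label{chart}
For each $x\in\partial B$ there is a biholomorphic map $\Phi$ from a
neighborhood of $2\Omega$ into $\bC^n\setminus\{0\}$, with $\Phi(0)=x$, such
that:
\begin{enumerate}
\item[(i)] $\Phi(K)\subset B$;
\item[(ii)] $P_x(t)$ divides $P\circ\Phi$;
\item[(iii)] a constant multiple $E'$ of the pullback of $Q(D)$ has
coefficients that differ from those of $E$ by less than $\theta$ on $2\Omega$;
\item[(iv)] $\Phi(t,w-s,y)=e^{-\sigma s}\Phi(t,w,y)$ for some $\sigma>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For type (b), homogeneity gives $\nu\cdot x=0$, so $\xi$ and $\nu$ are
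independent. In all three cases we can therefore complete $t$ to coordinates
$(t,y)$ centered at $x$ on $\Pi=\{\xi\cdot z=1\}$. Let $\varphi(t,y)$ be the
corresponding parametrization. In the coordinates $z=e^w\varphi(t,y)$ we have
$dw=\xi$ and $dt=\nu$ at $x$, where $\nu=(\nu_i)$ for type (c). Put
\[
\Phi(t,w,y)=e^{\sigma w}\varphi(\sigma\lambda t,\sigma\Lambda y),
\]
with $\lambda=1$ for types (a) and (b). Properties (ii) and (iv) are clear.

As $\sigma\to0$, the coefficients of the pullback of $\sigma^kQ(D)$ converge
uniformly on $2\Omega$ to those of
\[
Q\bigl(\xi\partial_w+\lambda^{-1}\nu\,\partial_t
+\Lambda^{-1}dy(x)\,\partial_y\bigr).
\]
As $\Lambda\to\infty$ this tends to
$Q(\xi\partial_w+\lambda^{-1}\nu\,\partial_t)$, which is $E$ for types (a) and
(b). For type (c), its product with $\lambda^j$ tends to $E$ as
$\lambda\to\infty$. Choosing $\lambda$, then $\Lambda$, then $\sigma$ gives
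(iii). Finally, by \eqref{tangent},
\[
\|\Phi(Z)\|=1+\sigma\bigl(\re w+h(t)\bigr)+o(\sigma)
\]
uniformly on $2\Omega$. So (i) holds for small $\sigma$.
\end{proof}

In each model choose a closed ball $\Omega^0$ about $0$ in the interior of $V$.
By compactness there are finitely many charts $\Phi_i$ and a number
$\rho\in(0,1)$ such that
\begin{equation}\label{cover}
\{1-\rho\le\|z\|\le1+\rho\}\subset
\bigcup_i\Phi_i\bigl(\operatorname{int}\tfrac12\Omega_i^0\bigr).
\end{equation}
Decreasing $\rho$, we may assume that the ball $B'=\{\|z\|\le1-\rho\}$
contains every $\Phi_i(K_i)$.

\begin{proof}[Proof of Proposition \ref{noloss}]
Put $\omega_0=(1-\|z\|)_+$. Define $\omega_i$ by
\[
\omega_i\circ\Phi_i=d_i\cdot\min\{1,(2-|(w,y)|)_+\}
\]
on $\Phi_i(\Omega_i)$, and by zero elsewhere. Let $\omega$ be the maximum of
$\omega_0$ and the $\omega_i$. It is Lipschitz, has compact support, and
satisfies $\omega\ge\rho$ on $B'$.

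We check \eqref{weight}. It is clear if $z\in B'$ or $\omega(z)=\omega_0(z)$.
Otherwise $z=\Phi_i(Z)$ with $Z\in V_i$ and $\omega(z)=d_i(Z)$. Write
$\tau=e^{-\sigma_i s}$. As long as $(t,w-s,y)$ stays in $V_i$, the inequality
follows from \eqref{growth} and Lemma \ref{chart}(iv). This ray leaves $V_i$
through $V_i'\subset K_i$, so $\tau z\in B'$ for all smaller $\tau$. Thus
$\omega$ is a weight.

By \eqref{cover}, $\max_{i\ge1}\omega_i$ is bounded below by a positive
constant on $B\setminus B'$. Applying \eqref{estA} to each $u\circ\Phi_i$, we
therefore get
\[
\sup\omega^{1/2}|u|\le C\Bigl(\sup\omega^{k+1/2}|Q(D)u|+\sup_{B'}|u|\Bigr).
\]
Suppose the last term could not be dropped. Then there would be polynomials
$u_l$, divisible by $P$, with $\sup\omega^{1/2}|u_l|=1$ and
$\sup\omega^{k+1/2}|Q(D)u_l|\to0$. A subsequence converges locally uniformly in
$B$ to a solution $u$ of $Q(D)u=0$, and $u\ne0$ by the last display. Every
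homogeneous part of $u$ is divisible by $P$ and annihilated by $Q(D)$. This
gives a resonance, a contradiction.
\end{proof}

This completes the induction, so the models are available in all dimensions.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Take the charts for $(P,Q_0)$. Let $\cU$ be a neighborhood of $Q_0$ on which
Lemma \ref{chart}(iii) remains true in every chart. Suppose that $Q\in\cU$, and
that $u\in\cP_m$ is nonzero, divisible by $P$ and annihilated by $Q(D)$. By
\eqref{cover} and \eqref{estA},
\[
(1+\rho)^m\sup_B|u|=\sup_{\|z\|=1+\rho}|u|\le C\sup_B|u|,
\]
with $C$ independent of $Q$ and $m$. This bounds $m$.
\end{proof}

\section{The mixed Cauchy problem for nonlinear equations}\label{nonlinear}

Proposition \ref{model} is an a priori estimate, and cannot be applied to a
series that is not yet known to converge. We get around this by viewing a
truncation of the series as an exact solution with values in an algebra.

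\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $u=g+\psi q$ be a formal solution with symbol $Q\in\cU$. Let $q''$ be the
sum of the terms of $q$ of degree greater than $k$, and write
$v=\psi q''=\sum_{j\ge1}v_{k+j}$ with $v_m\in\cP_m$. Since $u-v$ converges, $v$
satisfies an equation $G(z,(D^\alpha v))=0$. Here $G$ is holomorphic near
$(0,0)$, $G(0,0)=0$, and the symbol is still $Q$.

\emph{Step 1: truncation.}
For $M\ge1$ and $0<\eta\le1$, let $A=\bC[\varepsilon]/(\varepsilon^{M+1})$,
with the algebra norm $|\sum a_j\varepsilon^j|=\sum|a_j|\eta^j$. All constants
below are independent of $M$ and $\eta$. Elements of $\varepsilon A$ are
nilpotent and can be substituted in Taylor series. For elements of small norm,
the result obeys the usual majorant estimates.

Reducing $\varepsilon^{-k}v(\varepsilon z)$ modulo $\varepsilon^{M+1}$, we get
the $A$-valued polynomial
\[
U(z)=\sum_{j=1}^M\varepsilon^jv_{k+j}(z).
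\]
It is divisible by $\psi_\varepsilon$, and it satisfies
\begin{equation}\label{dilated}
G\bigl(\varepsilon z,(\varepsilon^{k-|\alpha|}D^\alpha U)\bigr)=0
\quad\text{in }A .
\end{equation}

\emph{Step 2: straightening the divisor.}
Fix one of the charts $\Phi=\Phi_i$, and for the moment let $\varepsilon$ be a
complex variable. Put $\chi(Z,\varepsilon)=\psi_\varepsilon(\Phi(Z))$. By
equisingularity and Cartan's Theorem B, there are a vector $a$ and a function
$b$, holomorphic near the compact convex set $2\Omega\times\{0\}$, such that
\[
\partial_\varepsilon\chi+a\cdot\partial_Z\chi=b\chi .
\]
Let $\Theta_\varepsilon$ solve
$\partial_\varepsilon\Theta_\varepsilon=a(\Theta_\varepsilon,\varepsilon)$ with
$\Theta_0=\mathrm{id}$, and put $\Phi_\varepsilon=\Phi\circ\Theta_\varepsilon$.
Then $\psi_\varepsilon\circ\Phi_\varepsilon$ is a unit times $P\circ\Phi$ near
$\Omega\times\{0\}$. Expanding in $\varepsilon$, we obtain an $A$-valued
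function
\[
W=W_i=U\circ\Phi_\varepsilon
\]
which is holomorphic near $\Omega$ and divisible by $P_x(t)$.

Put $\mu(s)=\max_{\|z\|\le s}|U(z)|$. The components of
$\Phi_\varepsilon-\Phi$ have norm $O(\eta)$ in $A$, and $\Phi(K)$ is a compact
subset of $B$. So, for small $\eta$, Taylor's formula and Cauchy's inequalities
give $[W]\le C\mu(1)$. The same argument applies to
$U=W\circ\Phi_\varepsilon^{-1}$ on $\Phi(\frac12\Omega^0)$. In view of
\eqref{cover}, we have
\begin{equation}\label{transfer}
[W_i]\le C\mu(1),\qquad \mu(1+\rho)\le C\sum_i\|W_i\|_* .
\end{equation}

\emph{Step 3: the local estimate.}
By the chain rule, a constant multiple of \eqref{dilated} takes the form
\[
E'W=H\bigl(Z,\varepsilon,(D^\alpha W)_{|\alpha|\le k}\bigr).
\]
Here $E'$ is the operator in Lemma \ref{chart}(iii), and
$H(Z,\varepsilon,p)$ is holomorphic near $\Omega\times\{(0,0)\}$, independent
of $M$, and $O(|\varepsilon|+|p|^2)$. For arguments of small norm in
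$\varepsilon A$ it follows that
\[
|\partial H/\partial w|\le C(\eta+|p|^2),\qquad
|\partial H/\partial p_\alpha|\le C(\eta+|p|).
\]
Put $T=\eta+\sum_i\|W_i\|_*$. If $T$ is small, then
\[
\|\partial_wE'W\|_{1/2}\le C\eta+CT\|W\|_* .
\]
Insert this in \eqref{estB}, absorb the last term, and use \eqref{transfer}.
We find $c,C_1>0$ such that $T\le c$ implies
\begin{equation}\label{gain}
T+\mu(1+\rho)\le C_1\bigl(\mu(1)+\eta\bigr).
\end{equation}

\emph{Step 4: use of homogeneity.}
Fix $j_0$ with $(1+\rho)^{j_0}\ge2C_1$, and let
\[
\mu'=\max_{\|z\|\le1}\sum_{j_0\le j\le M}\eta^j|v_{k+j}(z)| .
\]
Then $\mu(1+\rho)\ge2C_1\mu'$. Also $\mu(1)\le\mu'+C\eta$, since only finitely
many terms have been omitted. By \eqref{gain}, there is $C_2$ such that
\[
T\le c\quad\Longrightarrow\quad T+\mu(1)\le C_2\eta .
\]
For fixed $M$, the quantity $T$ is continuous in $\eta$ and tends to $0$ as
$\eta\to0$. Hence it cannot reach $c$ while $\eta<c/C_2$. Fix $\eta\le1$ in this
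range. Then $\eta^j\sup_B|v_{k+j}|\le c$ for all $j\le M$. Since $M$ is
arbitrary, $v$ converges in $\eta B$.
\end{proof}

\begin{remark}\label{moveP}
Suppose that $P=P_0^r$, that $P_0$ has no critical points outside the origin,
and that all points of $\partial B$ are of type (a) or (b). In the charts of
type (b) take $t=P_0|_\Pi$. For $P_1$ near $P_0$, use $t=P_1|_\Pi$ instead,
keeping $y$, $\sigma$ and $\Lambda$. The new charts are uniformly close to the
old ones. They therefore satisfy \eqref{cover} and Lemma \ref{chart}(i)--(iii)
with $P_1^r$ in place of $P$. Only these properties were used to prove Theorem
\ref{main}. Thus, after shrinking $\cU$, that theorem holds for all these
leading forms, with a common $m_0$. The absence of resonances below $m_0$ is an
open condition, so this completes the proof of Theorem \ref{fischer}.
\end{remark}

\section{The Dirichlet problem for ellipsoids}\label{dirichlet}

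\begin{proof}[Proof of Theorem \ref{ellipsoid}]
We may assume that the ellipsoid is the unit ball and that $g=0$. By the
theorem of Morrey and Nirenberg \cite{MN}, a smooth solution of a strongly
elliptic Dirichlet problem with analytic coefficients, data and boundary is
analytic up to the boundary. So $u$ is holomorphic near the closed real ball.
Consider
\[
\Psi(z)=|z|^2+|\Sigma(z)-1|
=\max_{\beta\in\bR}\bigl(2|\re(e^{i\beta}z)|^2-\cos2\beta\bigr),
\]
the function in Lundin's formula \cite{Lu} for the extremal function of the
ball. It is convex, and it attains its minimum $1$ exactly on the closed real
ball. It therefore suffices to show that if $u$ is holomorphic in
$G=\{\Psi<b\}$, where $b>1$, then it continues across every $x\in\partial G$.

The part of the quadric $\Sigma=1$ lying in $G$ is a disc bundle over the real
sphere, hence connected. The real sphere is a uniqueness set for it, so
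$(\Sigma-1)^r$ divides $u$ in $G$.

If $\Sigma(x)\ne1$, then $d\Psi(x)=2\re\xi\cdot dz$ with $\xi=\bar x+sx$ and
$|s|=1$. As $x$ is not a minimum, $\xi\ne0$, and $Q(\xi)\ne0$ by \eqref{real}.
We use the model of type (a). If $\Sigma(x)=1$, then $\re x$ and $\im x$ are
nonzero and orthogonal, and
\[
\Psi(x+v)=b+2\bigl(\re\bar x\cdot v+|x\cdot v|\bigr)+O(|v|^2).
\]
By \eqref{real}, $Q(\bar x+sx)$ has exactly $r$ zeros in $S=\{|s|\le1\}$. We
use the model of type (b), with $\xi=\bar x$, $t=(\Sigma-1)/2$ and $\nu=x$.

In both cases put $w=\xi\cdot(z-x)$, complete to coordinates $(t,w,y)$ centered
at $x$, and rescale as in Lemma \ref{chart}. The lower order terms tend to zero
with $\sigma$. So we may assume that the equation reads $E'u=f'$, where the
coefficients of $E'$ are within $\theta/2$ of those of $E$ on $2\Omega$, and
that $G$ contains
\[
K'=\{Z\in2\Omega:\re w+h(t)\le-\kappa/4\}.
\]
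For $0\le c\le2\kappa$, the function $u_c(Z)=u(t,w-c,y)$ is holomorphic and
uniformly bounded on a fixed neighborhood $K''$ of $K$. Let $I$ be the set of
such $c$ for which it continues to a neighborhood of $\overline V\cup K$. By
\eqref{depth}, $2\kappa\in I$.

Let $c\in I$. The continuation is divisible by $P_x$, by the identity theorem.
With $A$ as in Section \ref{nonlinear}, put
$W=\sum_{j\le M}\varepsilon^j\partial_w^ju_c/j!$. This solves the equation
obtained from $E'u=f'$ by replacing $w$ with $w-c+\varepsilon$ in the
coefficients and in $f'$. For a small $\eta>0$, independent of $c$ and $M$,
estimate \eqref{estA} applies and gives $\|W\|_{1/2}\le C$. Letting
$M\to\infty$, we obtain
\[
\sum_{j\ge0}\eta^j|\partial_w^ju_c|/j!\le C\,d^{-1/2}\qquad\text{on }V.
\]
Translation by $(0,-\eta/4,0)$ carries $\overline V$ into
$\operatorname{int}V\cup\operatorname{int}K$, and carries $K$ well inside
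$K''$ if $\eta$ is small. Hence, for $0\le e\le\min(c,\eta/2)$, the series
\[
\sum_{j\ge0}\frac{(e+\eta/4)^j}{j!}\,(\partial_w^ju_c)(t,w-\eta/4,y)
\]
converges locally uniformly near $\overline V\cup K$, and equals $u_{c-e}$ near
$K$. Thus $c-e\in I$.

After finitely many steps we reach $0\in I$. The continuation agrees with $u$
along the segment $t=0$, $y=0$, $-1\le w<0$, which lies in $G\cap V$ when
$\sigma$ is small. So $u$ continues across $x$.
\end{proof}

\end{document}
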